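\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remarks}
\numberwithin{equation}{prop}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
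\newcommand{\ZZ}{\mathcal{Z}}

\begin{document}
\title{Maximal \'etale subalgebras and Brauer induction\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a commutative ring of characteristic $p>0$ and let $A$ be an Azumaya $R$-algebra of constant degree. We prove that $M_{p^j}(A)$ contains a maximal \'etale subalgebra for some $j$. We deduce that $K_0(R)[1/p]$ is generated by direct images of line bundles under finite \'etale covers. We also deduce that the index of a Brauer class is, up to a power of $p$, the greatest common divisor of the ranks of its finite \'etale splitting algebras.
\end{abstract}

\tableofcontents

\section*{Introduction}

A central simple algebra of degree $r$ over a field contains a commutative \'etale subalgebra of dimension $r$. This is why its index can be read off from its separable splitting fields. Auslander and Goldman developed this theory over local rings (see \cite{AG}). Over a general commutative ring $R$ there is a global obstruction, which already appears for the algebra $\End_R(E)$ of a projective module $E$. A maximal \'etale subalgebra of $\End_R(E)$ amounts to a description of $E$ as the direct image of a line bundle under a finite \'etale cover. Such a description would be the analogue for vector bundles of Brauer's induction theorem for characters (see \cite{Brauer}). On the complex affine quadric of dimension $4$, there is a bundle no nonzero multiple of which has one.

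Two substitutes are classical. One can allow the cover to ramify, as in the work of Schwarzenberger and in the theory of spectral curves (see \cite{Schw}, \cite{BNR}). One can also pass to the scheme of maximal tori and come back by a transfer in stable homotopy theory. This underlies the Segal--Becker theorem and the proof of the Adams conjecture by Becker and Gottlieb (see \cite{Segal}, \cite{BG}), as well as their motivic versions (see \cite{JP}, \cite{AERY}). Neither method produces a finite \'etale cover of the given base.

In characteristic $p$, however, affine schemes have very many finite \'etale covers. Achinger proved that every connected affine $\F_p$-scheme is a $K(\pi,1)$ (see \cite{Ach}). It follows that a Brauer class of order prime to $p$ is killed by some finite \'etale cover. This gives no control on the degree of the cover, and it says nothing about $\End_R(E)$. The present work treats the existence problem for maximal \'etale subalgebras in characteristic $p$. We show that the obstruction always disappears after tensoring with a matrix algebra whose degree is a power of $p$.

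Here is how the paper is organized. Let $X=\Spec R$ be a smooth affine variety over an infinite field of characteristic $p$, let $A$ be an Azumaya $R$-algebra, $Y$ its Severi--Brauer scheme and $\JJ$ the tautological $A$-module on $Y$. The first part (see \ref{cover}) constructs a finite \'etale cover $X'\to X$ and an $X$-morphism $g:X'\to Y$ such that
\[
[\Gamma(X',g^*\JJ)]=p^j[A]\quad\text{in }K_0(A).
\]
There are two ingredients. The first (see \ref{deform}) deforms a thickened fibre of a finite morphism $U\to\A^d_X$ into an \'etale cover of $X$, provided that the relative tangent bundle of $U$ is trivial. It rests on the fact that $p$-th powers can make a morphism finite without affecting its derivative. This device is familiar from the work of Katz, Kedlaya and Achinger (see \cite{Katz}, \cite{Ked}, \cite{Ach}). The condition on the tangent bundle is the one that occurs for framed correspondences (see \cite{EHKSY}).

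The second ingredient (see \ref{finite}) is a suitable $U$ over $Y$. Following the idea of the Becker--Gottlieb transfer, one would like to use the zeros of a vertical vector field on $Y$, but these need not be finite over $X$. We use a section of a high Frobenius pull-back of the tangent bundle instead. We then correct the resulting class with truncated symmetric algebras, which Pink and R\"ossler used to represent Bott's cannibalistic classes (see \cite{PR}).

In the second part we prove the main theorem (see \ref{main}): for every Azumaya algebra $A$ of constant degree over an arbitrary $\F_p$-algebra $R$, some $M_{p^j}(A)$ contains a maximal \'etale subalgebra. The proof reduces to a universal example and applies Bass's cancellation theorem to the equality above. Brauer induction for $K_0(R)[1/p]$ and the formula for the index follow (see \ref{induction} and \ref{index}). The statement fails in characteristic zero, it fails for projective varieties, and one cannot take $j=0$. It cannot be obtained just by splitting $E$ on a cover and applying the projection formula (see \ref{sharp}).

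The result is incomplete at the prime $p$. We do not know whether Brauer induction holds for $K_0(R)$ itself, or whether the two indices in \ref{index} always agree. We also make no claim to settle a named conjecture: the existence problem is classical, but we have not seen its characteristic $p$ form posed in print.

\bigskip

\textbf{Notation.}
We fix a prime $p$. Rings are commutative, except for Azumaya algebras and endomorphism rings. Modules are left modules.

$\bullet$ An Azumaya algebra has degree $r$ if it is locally free of rank $r^2$, with $r\geq1$.

$\bullet$ If $G$ is a vector bundle on a scheme $S$, we write $\VV(G):=\Spec\Sym(G^\vee)$ for its total space. We put $\lambda_{-1}(G):=\sum_i(-1)^i[\wedge^iG]\in K_0(S)$.

$\bullet$ If $S$ is an $\F_p$-scheme and $q=p^e$, then $G^{(q)}$ is the pull-back of $G$ by the $e$-th power of the absolute Frobenius.

$\bullet$ The relative tangent bundle of a smooth morphism $U\to X$ is $T_{U/X}$. We often omit pull-backs of vector bundles from the notation.

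\section{Construction of finite \'etale covers with a prescribed class}

Throughout this section, $k$ is a field of characteristic $p$, $X=\Spec R$ is a connected smooth affine $k$-scheme of dimension $\delta$, and $A$ is an Azumaya $R$-algebra of degree $r$. After some preliminaries, we show how to turn certain finite covers of $X$ into \'etale ones while keeping track of classes in $K_0(A)$ (see \ref{deform}). We then apply this to the Severi--Brauer scheme of $A$ (see \ref{cover}).

\subsection{Complements on Grothendieck groups and truncated symmetric algebras}

\begin{vide}[Modules over an Azumaya algebra]
\label{facts}
We use the following standard facts.

$\bullet$ A module over a separable algebra, in particular over an Azumaya algebra or a finite \'etale algebra, is projective as soon as it is projective over the base ring (see \cite[Chapter II]{DI}).

$\bullet$ Since $R$ is regular of finite dimension, it follows that $A$ is noetherian of finite global dimension. Every finitely generated $A$-module therefore has a class in $K_0(A)$, additive in exact sequences. Moreover $K_0(A)\to K_0(A[\lambda])$ is an isomorphism (see \cite[XII.3.1]{BassBook}). So for a finitely generated projective $A[\lambda]$-module $P$ we have
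\begin{equation}
\label{homotopy}
[P/\lambda P]=[P/(\lambda-1)P]\quad\text{in }K_0(A).
\end{equation}

$\bullet$ If $P$ is a finitely generated projective $A$-module with $[P]=b[A]$ and $b>\delta$, then $P\simeq A^b$. This is Bass's cancellation theorem for finite algebras over a noetherian ring of dimension $\delta$ (see \cite[Theorem 9.3]{Bass}).
\end{vide}

\begin{vide}[Truncated symmetric algebras]
\label{theta}
Let $q$ be a power of $p$ and let $G$ be a vector bundle of rank $a$ on a smooth quasi-projective $k$-scheme $S$. The relative Frobenius $\VV(G)\to\VV(G^{(q)})$ is the finite flat $S$-morphism given in a local basis by $(x_i)\mapsto(x_i^q)$. The inverse image of the zero section is $\Spec\Theta(G)$, where
\[
\Theta(G):=\Sym(G^\vee)\big/\big(\ell^q:\ \ell\in G^\vee\big).
\]
This is a graded algebra, locally free of rank $q^a$. We write $\theta(G)$ for its class in $K_0(S)$.
\end{vide}

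The next lemma is well known (compare \cite{PR}). We recall its proof.

\begin{lemm}
\label{theta-lemma}
Keep the notation of \ref{theta}.
\begin{enumerate}
\item For an exact sequence $0\to G'\to G\to G''\to0$ of vector bundles, $\theta(G)=\theta(G')\theta(G'')$.
\item We have $\lambda_{-1}(G^{(q)\vee})=\theta(G)\,\lambda_{-1}(G^\vee)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Filter $\Theta(G)$ by the powers of the ideal generated by $G''^\vee$. There is a canonical homomorphism from $\Theta(G')\otimes\Theta(G'')$ to the associated graded algebra. It is an isomorphism, as one sees by splitting the sequence locally. This gives the first assertion.

Both sides of the second are now multiplicative in exact sequences and compatible with pull-back. By the splitting principle we may assume that $G$ is a line bundle. With $x=[G^\vee]$, the identity becomes $1-x^q=(1+x+\dots+x^{q-1})(1-x)$.
\end{proof}

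\subsection{Deformation of a fibre of a finite morphism into an \'etale cover}

In this subsection, $U$ is an affine scheme, smooth over $X$ of pure relative dimension $d\geq1$, such that $T_{U/X}$ is free. We are given a finite $X$-morphism $\tau=(\tau_1,\dots,\tau_d):U\to\A^d_X$. We write $U_0$ for the scheme-theoretic inverse image of the zero section.

\begin{lemm}
\label{tube}
There are an integer $c\geq0$ and an $X$-morphism $s:U\times\A^c\to\A^{c+d}_X$ which is \'etale at every point of $U\times\{0\}$.
\end{lemm}

\begin{proof}
Choose a closed immersion $U\hookrightarrow\A^c_X$, with normal bundle $N$. As $U$ is affine, $N\oplus T_{U/X}\simeq\OO_U^c$. Let $\iota$ be the composite of this immersion with a linear inclusion $\A^c_X\subset\A^{c+d}_X$. Its normal bundle is $N\oplus\OO_U^d$, which is free of rank $c$. Lift a basis of it to vectors $\nu_1,\dots,\nu_c\in\OO(U)^{c+d}$ and put
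\[
s(u,w):=\iota(u)+\sum_{i=1}^cw_i\,\nu_i(u).
\]
Along $w=0$, the relative differential of $s$ is $(d\iota,\nu_1,\dots,\nu_c)$. This is an isomorphism.
\end{proof}

\begin{theo}
\label{deform}
There are arbitrarily large integers $a$ for which one can find a finite \'etale $X$-scheme $X'$ and an $X$-morphism $\gamma:X'\to U$ with the following property. For every $A\otimes_R\OO_U$-module $\MM$ which is locally free of finite rank over $\OO_U$,
\[
[\Gamma(X',\gamma^*\MM)]=p^a\,[\Gamma(U_0,\MM|_{U_0})]\quad\text{in }K_0(A).
\]
\end{theo}

\begin{proof}
\emph{$0)$ Notation.}
Take $c$ and $s=(s_1,\dots,s_D)$ as in \ref{tube}, where $D:=c+d$. Put $V:=U\times\A^c$. The bundle $T_{V/X}$ is free. Let $J\in\OO(V)$ be the Jacobian determinant of $s$ in some basis of it. By \ref{tube}, $J$ vanishes at no point where $w=0$. Consider the finite morphism
\[
z=(z_1,\dots,z_D):=(\tau_1,\dots,\tau_d,w_1,\dots,w_c):V\to\A^D_X.
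\]

Choose generators $b_1,\dots,b_h$ of $\OO(V)$ as a module over $R[z_1,\dots,z_D]$. Let $F_t$ be the $R$-submodule spanned by the $z^\alpha b_l$ with $|\alpha|\leq t$. There is an integer $C\geq1$ such that $J^ps_ib_l\in F_C$ for all $i$ and $l$. Let $Q>C$ be any power of $p$. With $\lambda$ the coordinate of $\A^1$, put
\[
\Phi_i:=z_i^Q+\lambda\,J^p s_i\qquad(1\leq i\leq D).
\]
Let $\ZZ\subset V\times\A^1$ be the closed subscheme defined by $\Phi_1,\dots,\Phi_D$. Let $\ZZ_0$ and $\ZZ_1$ be its fibres at $\lambda=0$ and $\lambda=1$.

\emph{$1)$ The scheme $\ZZ$ is finite and flat over $\A^1_X$.}
Suppose that $\alpha_i\geq Q$ and write $z^\alpha=z_i^Qz^\beta$. Modulo $\Phi_i$ we have
\[
z^\alpha b_l\equiv-\lambda z^\beta J^ps_ib_l\in\lambda F_{|\alpha|-Q+C}.
\]
Since $Q>C$, induction on $|\alpha|$ shows that $\OO(\ZZ)$ is generated over $R[\lambda]$ by the finitely many $z^\alpha b_l$ with all $\alpha_i<Q$. So $\ZZ$ is finite over $\A^1_X$.

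Now $V\times\A^1$ is smooth over $\A^1_X$ of relative dimension $D$. On each fibre, the $D$ functions $\Phi_i$ have a finite zero set, so they form a regular sequence at each of its points. Hence $\ZZ$ is flat over $\A^1_X$ (see \cite[11.3.8]{EGA}).

\emph{$2)$ The scheme $\ZZ_1$ is \'etale over $X$.}
Suppose that $J$ vanishes at a point of $\ZZ_1$. The equations then give $z_i=0$ for all $i$, and in particular $w=0$ at this point. This contradicts step $0)$. So $J$ is invertible on $\ZZ_1$.

Since $p$ divides $Q$, the relative differential of $z_i^Q+J^ps_i$ is $J^p\,ds_i$. The Jacobian determinant of the equations of $\ZZ_1$ in $V$ is therefore $J^{pD+1}$, which is invertible on $\ZZ_1$. We put $X':=\ZZ_1$ and let $\gamma$ be the projection to $U$.

\emph{$3)$ Comparison of the two fibres.}
By step $1)$, $\Gamma(\ZZ,\MM)$ is a finitely generated $A[\lambda]$-module which is projective over $R[\lambda]$. It is thus projective over $A[\lambda]$. By \eqref{homotopy},
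\[
[\Gamma(X',\gamma^*\MM)]=[\Gamma(\ZZ_0,\MM)].
\]

\emph{$4)$ Computation at $\lambda=0$.}
The morphism $z$ is a finite morphism between smooth $k$-schemes of the same pure dimension, so it is flat. Hence $M:=\Gamma(V,\MM)$ is flat over the polynomial ring $R[Z_1,\dots,Z_D]$, where $Z_i$ acts by $z_i$. The ring $R[Z]/(Z_1^Q,\dots,Z_D^Q)$ has a filtration by monomial ideals with $Q^D$ successive quotients, each isomorphic to $R[Z]/(Z_1,\dots,Z_D)$.

Tensoring with $M$, we get a filtration of $\Gamma(\ZZ_0,\MM)=M/(z_1^Q,\dots,z_D^Q)M$ by $A$-submodules. It has $Q^D$ successive quotients, each isomorphic to
\[
M/(z_1,\dots,z_D)M=\Gamma(U_0,\MM|_{U_0}).
\]
The theorem follows with $p^a=Q^D$.
\end{proof}

\subsection{The case of a Severi--Brauer scheme}

We now assume that $k$ is infinite and that $r\geq2$. We put $n:=r-1$.

\begin{vide}
\label{SB}
Let $f:Y\to X$ be the Severi--Brauer scheme which classifies the quotients of the left $A$-module $A$ that are locally free of rank $r$. Let $A\otimes_R\OO_Y\to\JJ$ be the universal quotient. \'Etale locally on $X$ we have $A=\End(E)$ with $E$ free. Then $Y=\operatorname{Proj}\Sym(E^\vee)\simeq\PP^n_X$ and $\JJ=E\otimes\OO(1)$.

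Since $Y$ is smooth and quasi-projective over $k$, every coherent sheaf on $Y$ has a class in $K_0(Y)$. We define a homomorphism
\[
\chi:K_0(Y)\to K_0(A),\qquad[\mathcal G]\mapsto\sum_i(-1)^i[H^i(Y,\JJ\otimes\mathcal G)].
\]

Put $T:=T_{Y/X}$. The map $f^*f_*T\to T$ is surjective, as one checks \'etale locally with the Euler sequence. As $X$ is affine, we can fix an exact sequence of vector bundles
\begin{equation}
\label{WT}
0\to W\to\OO_Y^m\to T\to0.
\end{equation}
Put $\nu:=\delta+m+1$ and fix a power $q$ of $p$ with $q\geq\nu$. Pulling \eqref{WT} back by Frobenius gives
\begin{equation}
\label{WTq}
0\to W^{(q)}\to\OO_Y^m\to T^{(q)}\to0.
\end{equation}
We denote by $t_1,\dots,t_m\in\Gamma(Y,T^{(q)})$ the images of the standard basis. Note that $m$ was chosen before $q$.
\end{vide}

\begin{lemm}
\label{euler}
We have $\chi(\lambda_{-1}(T^\vee))=[A]$.
\end{lemm}

\begin{proof}
The natural map $A\to H^0(Y,\JJ)$ is an isomorphism, and $H^i(Y,\JJ\otimes\Omega^b_{Y/X})=0$ for $(i,b)\neq(0,0)$. Indeed, both statements can be checked after an \'etale base change. They then follow from Bott's formula: on $\PP^n$, the sheaf $\Omega^b(1)$ has no cohomology for $1\leq b\leq n$, and $\OO(1)$ has only the linear forms in degree $0$.
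\end{proof}

\begin{lemm}
\label{generic}
There is a section $t_0\in\Gamma(Y,T^{(q)})$ such that the closed subscheme
\[
U_1:=\Big\{(y,a)\in Y\times\A^m\ :\ t_0(y)+\sum_{i=1}^ma_it_i(y)=0\Big\}
\]
is finite over $\A^m_X$.
\end{lemm}

\begin{proof}
Choose a finite-dimensional $k$-subspace $\Sigma\subset\Gamma(Y,T^{(q)})$ which generates this $R$-module. We also regard $\Sigma$ as an affine space over $k$. Let $Y^{[\nu]}$ be the open subset of the $\nu$-fold fibre power of $Y$ over $X$ where the $\nu$ points are pairwise distinct. It has dimension $\delta+\nu n$.

\emph{$1)$ The evaluation map $\Sigma\otimes_k\OO_{Y^{[\nu]}}\to\bigoplus_{l=1}^\nu\mathrm{pr}_l^*T^{(q)}$ is surjective.}
We may replace $\Sigma$ by $\Gamma(Y,T^{(q)})$, whose formation commutes with \'etale base change. So we may assume that $Y=\PP^n_X$. By the Euler sequence, $T^{(q)}$ is then a quotient of $\OO(q)^r$. Forms of degree $q\geq\nu$ take arbitrary values at $\nu$ distinct points of a geometric fibre, which proves the claim.

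\emph{$2)$ A dimension count.}
Let $I\subset\Sigma\times\A^m\times Y^{[\nu]}$ be the scheme of tuples $(t_0,a,y_1,\dots,y_\nu)$ such that $t_0+\sum a_it_i$ vanishes at every $y_l$. By step $1)$, $I$ is an affine bundle over $\A^m\times Y^{[\nu]}$ with fibres of dimension $\dim\Sigma-\nu n$. Hence
\[
\dim I=\dim\Sigma+m+\delta.
\]
As $k$ is infinite, there is a $k$-point $t_0$ of $\Sigma$ whose fibre $I_{t_0}$ has dimension at most $m+\delta<\nu$.

\emph{$3)$ Conclusion.}
For this $t_0$, the morphism $U_1\to\A^m_X$ is proper. If it were not finite, its fibre over some $\bar k$-point would contain a curve. The $\nu$-tuples of distinct points of this curve would form a subvariety of dimension $\nu$ of $I_{t_0}\otimes\bar k$. This contradicts step $2)$.
\end{proof}

\begin{prop}
\label{finite}
There are an affine scheme $U$, a smooth morphism $h:U\to Y$ and a finite $X$-morphism $\tau:U\to\A^{2m}_X$ such that:
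\begin{enumerate}
\item the bundle $T_{U/X}$ is free of rank $2m$;
\item with $U_0:=\tau^{-1}(0)$, we have $[\Gamma(U_0,h^*\JJ)]=q^m[A]$ in $K_0(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{$1)$ Construction of $U$.}
Let $\tau_1:U_1\to\A^m_X$ be the finite morphism of \ref{generic}. In particular $U_1$ is affine. By \eqref{WTq}, $U_1\to Y$ is a torsor under the vector bundle $W^{(q)}$. Put
\[
U:=U_1\times_Y\VV(W\oplus T^{(q)}).
\]
This is an affine scheme, smooth over $Y$. Exact sequences of vector bundles split on $U$, so \eqref{WT} and \eqref{WTq} give
\[
T_{U/X}\simeq T\oplus W^{(q)}\oplus W\oplus T^{(q)}\simeq\OO_U^m\oplus\OO_U^m.
\]

\emph{$2)$ Construction of $\tau$.}
Choose a splitting of \eqref{WTq} on the affine scheme $U_1$. The relative Frobenius on $W$ and the identity on $T^{(q)}$ then define a finite $U_1$-morphism
\[
U\to U_1\times_Y\VV(W^{(q)}\oplus T^{(q)})\simeq U_1\times\A^m.
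\]
Let $\tau$ be its composite with $\tau_1\times\mathrm{id}$.

\emph{$3)$ The class of the fibre.}
Let $Z\subset Y$ be the zero scheme of $t_0$, so that $\tau_1^{-1}(0)=Z$. By construction, $U_0$ is finite over $Y$ and $h_*\OO_{U_0}=\OO_Z\otimes\Theta(W)$. As $Z$ is finite over $X$, it has codimension $n$ in the smooth scheme $Y$. The Koszul complex of $t_0$ therefore resolves $\OO_Z$. Using \ref{theta-lemma} and \eqref{WT}, we obtain in $K_0(Y)$
\[
[h_*\OO_{U_0}]=\lambda_{-1}(T^{(q)\vee})\,\theta(W)
=\lambda_{-1}(T^\vee)\,\theta(T)\,\theta(W)
=\lambda_{-1}(T^\vee)\,\theta(\OO_Y^m)
=q^m\lambda_{-1}(T^\vee).
\]
Since $U_0$ is affine, $\chi([h_*\OO_{U_0}])=[\Gamma(U_0,h^*\JJ)]$. We conclude by \ref{euler}.
\end{proof}

\begin{coro}
\label{cover}
For arbitrarily large $j$, there are a finite \'etale $X$-scheme $X'$ and an $X$-morphism $g:X'\to Y$ such that $[\Gamma(X',g^*\JJ)]=p^j[A]$ in $K_0(A)$.
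\end{coro}

\begin{proof}
Apply \ref{deform} to the morphism $\tau$ of \ref{finite} and to $\MM=h^*\JJ$. Then put $g:=h\circ\gamma$.
\end{proof}

\section{Maximal \'etale subalgebras}

\subsection{Existence over an arbitrary ring of characteristic $p$}

\begin{defi}
\label{defmax}
Let $C$ be an Azumaya algebra of degree $n$ over a ring $R$. A \emph{maximal \'etale subalgebra} of $C$ is a finite \'etale $R$-algebra $B$ of constant rank $n$, with a homomorphism of $R$-algebras $B\to C$ which is injective on every geometric fibre.

Such a homomorphism is a split injection of $R$-modules. The notion is stable under base change.
\end{defi}

\begin{lemm}
\label{maxprop}
Let $B$ be a maximal \'etale subalgebra of $C$.
\begin{enumerate}
\item The algebra $C\otimes_RB$ is the endomorphism algebra of a projective $B$-module.
\item If $C=\End_R(M)$, with $M$ projective of rank $n$, then $M$ is an invertible $B$-module.
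\end{enumerate}
\end{lemm}

\begin{proof}
On a geometric fibre, $B$ gives $n$ nonzero orthogonal idempotents in an algebra of $n\times n$ matrices. Each of them has rank one. So $C$, viewed as a right $B$-module, has rank $n$ at every point, and $M$ has rank $1$. Both are projective over $B$, because $B$ is separable over $R$. This proves the second assertion. For the first, $C\otimes_RB\to\End_B(C)$ is a homomorphism between Azumaya $B$-algebras of the same degree, hence an isomorphism.
\end{proof}

\begin{prop}
\label{smoothcase}
Let $X=\Spec R$ be a connected smooth affine scheme over an infinite field of characteristic $p$. Let $A$ be an Azumaya $R$-algebra of degree $r$. Then $M_{p^j}(A)$ has a maximal \'etale subalgebra for some $j$.
\end{prop}

\begin{proof}
We may assume that $r\geq2$. Take $X'=\Spec B$ and $g$ as in \ref{cover}, with $p^j>\dim X$. Put $P:=\Gamma(X',g^*\JJ)$. This is an $A\otimes_RB$-module, projective of rank $r$ over $B$. It is projective over $R$, hence over $A$. By Bass's cancellation theorem (see \ref{facts}), $P\simeq A^{p^j}$. Comparing ranks over $R$ shows that $B$ has rank $p^jr$.

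The action of $B$ on $P$ gives a homomorphism $B\to\End_A(P)\simeq M_{p^j}(A)^{\mathrm{op}}$. As $B$ is commutative, it is also a homomorphism to $M_{p^j}(A)$. It is injective on geometric fibres, because $P$ is locally free of positive rank over $B$.
\end{proof}

\begin{lemm}
\label{universal}
Let $N\geq r^2$. There are a geometrically connected smooth affine $\F_p$-scheme $X_0=\Spec R_0$ and an Azumaya $R_0$-algebra $A_0$ of degree $r$ with the following property. Let $A$ be an Azumaya algebra of degree $r$ over an $\F_p$-algebra $R$, generated as a module by $N$ elements. Then $A\simeq A_0\otimes_{R_0}R$ for some homomorphism $R_0\to R$.
\end{lemm}

\begin{proof}
Embed $H:=\PGL_r\times\GL_{N-r^2}$ in $\GL_N$, the first factor acting on $r\times r$ matrices by conjugation. Put $X_0:=\GL_N/H$. This scheme is smooth and geometrically connected. It is affine because $H$ is reductive (see \cite{Rich}). The $H$-torsor $\GL_N\to X_0$ induces a $\PGL_r$-torsor, and hence an Azumaya algebra $A_0$.

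Given $A$, choose an isomorphism of $R$-modules $A\oplus P'\simeq R^N$. The pair $(A,P')$ defines an $H$-torsor, and this isomorphism trivializes the induced $\GL_N$-torsor. These data are an $R$-point of $X_0$, along which $A_0$ pulls back to $A$.
\end{proof}

\begin{theo}
\label{main}
Let $R$ be an $\F_p$-algebra and $A$ an Azumaya $R$-algebra of degree $r$. There is an integer $j\geq0$ such that $M_{p^j}(A)$ has a maximal \'etale subalgebra. One can choose $j$ depending only on $p$, on $r$ and on the number of generators of the $R$-module $A$.
\end{theo}

\begin{proof}
By \ref{universal} and base change, it is enough to treat $A_0$. For $e\geq0$, let $k_e$ be the extension of degree $p^e$ of $\F_p$. The field $k:=\bigcup_ek_e$ is infinite. By \ref{smoothcase}, some $M_{p^i}(A_0)\otimes_{\F_p}k$ has a maximal \'etale subalgebra.

These data are of finite presentation. They therefore come from a finite \'etale $R_0\otimes k_e$-algebra $B$ of rank $p^ir$ and a homomorphism $B\to M_{p^i}(A_0)\otimes k_e$, for some $e$. This homomorphism is injective on geometric fibres, since that can be checked after extending scalars to $k$.

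As an $R_0$-algebra, $B$ is finite \'etale of rank $p^{i+e}r$. The regular representation of $k_e$ gives
\[
B\to M_{p^i}(A_0)\otimes_{\F_p}k_e\to M_{p^i}(A_0)\otimes_{\F_p}M_{p^e}(\F_p)=M_{p^{i+e}}(A_0).
\]
Both arrows are split injections of $R_0$-modules. So $B$ is a maximal \'etale subalgebra of $M_{p^{i+e}}(A_0)$.
\end{proof}

\subsection{Brauer induction and the index of a Brauer class}

\begin{coro}
\label{induction}
Let $R$ be an $\F_p$-algebra.
\begin{enumerate}
\item Let $E$ be a finitely generated projective $R$-module of constant rank $r\geq1$. There are an integer $j\geq0$, a finite \'etale $R$-algebra $B$ of rank $p^jr$ and an invertible $B$-module $L$ such that $E^{\oplus p^j}\simeq L$ as $R$-modules.
\item The $\Z[1/p]$-module $K_0(R)[1/p]$ is generated by the classes of invertible modules over finite \'etale $R$-algebras.
\end{enumerate}
\end{coro}

\begin{proof}
Apply \ref{main} to $A=\End_R(E)$. Since $M_{p^j}(A)=\End_R(E^{\oplus p^j})$, the first assertion follows from \ref{maxprop}. For the second, decompose $\Spec R$ into the finitely many open and closed subsets on which a given projective module has constant rank.
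\end{proof}

\begin{rema}
\label{sharp}
Let $X$ be the quadric $x_1y_1+x_2y_2=z(1-z)$ over an algebraically closed field. Its units are constant and $\operatorname{Pic}X=0$. It carries a bundle $E$ of rank $2$ such that $c_2(E)$ generates $\CH^2(X)\simeq\Z$ (see \cite{ADF}).

$\bullet$ Over $\mathbb C$, the variety $X$ has the homotopy type of the sphere $S^4$, so its finite \'etale covers are trivial. Direct images of line bundles under such covers are then free, whereas no nonzero multiple of $E$ is free. Thus \ref{main} and \ref{induction} have no analogue in characteristic zero.

$\bullet$ In odd characteristic, $X$ has no connected \'etale double cover. Hence $\End(E)$ has no maximal \'etale subalgebra, and one cannot take $j=0$.

$\bullet$ Let $\pi:X'\to X$ be a finite \'etale cover such that $\pi^*E\simeq L\oplus L^{-1}$. Then $c_1(L)^2=-\pi^*c_2(E)$. The Riemann--Roch formula gives, in $\CH^2(X)\otimes\mathbb Q$,
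\[
c_2(\pi_*L)=-\mathrm{ch}_2(\pi_*L)=-\tfrac12\pi_*\big(c_1(L)^2\big)=\tfrac12\deg(\pi)\,c_2(E).
\]
So $\deg\pi$ is even, and $c_2(\pi_*\pi^*E)=\deg(\pi)c_2(E)$ is an even multiple of $c_2(E)$. For odd $p$, the class $p^j[E]$ in \ref{induction} is therefore not of the form $[\pi_*\pi^*E]$ for a cover which splits $E$.

$\bullet$ The base must be affine. The plane $\PP^2$ is simply connected, and no nonzero multiple of its tangent bundle is a direct sum of line bundles.
\end{rema}

\begin{vide}[Two indices]
Let $R$ be a ring with connected spectrum and let $\alpha$ be the Brauer class of an Azumaya $R$-algebra. We write $\ind(\alpha)$ for the greatest common divisor of the degrees of the Azumaya algebras of class $\alpha$. We write $\ind_{\mathrm{fet}}(\alpha)$ for the greatest common divisor of the ranks of the nonzero finite \'etale $R$-algebras which split $\alpha$, with the value $0$ if there are none. Over a field these two integers are equal.
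\end{vide}

\begin{coro}
\label{index}
Let $R$ be an $\F_p$-algebra with connected spectrum.
\begin{enumerate}
\item Every Azumaya $R$-algebra of degree $r$ is split by a finite \'etale $R$-algebra of rank $p^jr$, for some $j\geq0$.
\item For every Brauer class $\alpha$, there is an integer $i\geq0$ such that $\ind_{\mathrm{fet}}(\alpha)=p^i\ind(\alpha)$.
\end{enumerate}
\end{coro}

\begin{proof}
The first assertion follows from \ref{main} and \ref{maxprop}. The integer $\ind(\alpha)$ is the greatest common divisor of the degrees of finitely many algebras of class $\alpha$. Applying the first assertion to each of them, we see that $\ind_{\mathrm{fet}}(\alpha)$ divides $p^j\ind(\alpha)$ for some $j$.

Conversely, let $A$ have class $\alpha$ and degree $r$, and let $B$ be a finite \'etale algebra of rank $b\geq1$ which splits it. Write $A\otimes_RB\simeq\End_B(M)$, with $M$ projective of rank $r$ over $B$. Then $M$ is an $A$-module of rank $br$ over $R$. By the double centralizer theorem (see \cite[Chapter II]{DI}), $\End_A(M)$ is an Azumaya algebra and $A\otimes_R\End_A(M)\simeq\End_R(M)$. So $\End_A(M)^{\mathrm{op}}$ has degree $b$ and class $\alpha$. Hence $\ind(\alpha)$ divides $\ind_{\mathrm{fet}}(\alpha)$, which proves the second assertion.
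\end{proof}

\end{document}
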